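\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cot}{\mathcal C}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Res}{Res}

\title[An explicit formula for Cheeger's $\eta$--invariant]{An explicit formula\\ for Cheeger's $\eta$--invariant in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the $\eta$--invariants which occur in Cheeger's local formula for the first Pontrjagin class. For arbitrary edge lengths we prove a formula of Schl\"afli type. For the equilateral metric we obtain a closed expression, modulo $1/6$, in terms of Belyi maps.
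\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Cheeger}, J\,Cheeger attaches a spectral invariant $\eta$ to the link of each simplex of codimension $4k$ in a piecewise flat manifold. He proves that these numbers are the coefficients of a cycle dual to the Hirzebruch class $L_k$. When all edges have length one, the coefficients depend only on the combinatorial types of the links, and the result is a canonical local formula for the Pontrjagin classes. Its drawback is that each coefficient is defined by the entire spectrum of a singular space. For $p_1=3L_1$ there are combinatorial formulas due to Gabrielov, Gelfand and Losik \cite{GGL} and to Gaifullin \cite{Gaifullin}. The problem of evaluating Cheeger's own coefficients is not solved by these; see the discussion in \cite{Survey}.

We solve this problem for $p_1$. Let $L$ be a closed oriented $3$--manifold glued from tetrahedra of constant curvature, with cone angle $2\pi\beta_e$ along the edge $e$. The link of a vertex $v$ is a Riemann sphere with cone points $z_i$, and its spherical metric has accessory parameters $c_i$. We show that when the edge lengths and the curvature vary,
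\[
d\eta=-\frac1{3\pi}\sum_v\sum_i\Imag(c_i\,dz_i)-\frac1{6\pi}\sum_e(1-\beta_e^2)\,d\tau_e .
\]
Here $\tau_e$ is the twist between the conformal coordinates at the two ends of $e$. If $L$ is a link in a piecewise flat manifold, this expresses $\eta(L)$ exactly as an integral over an explicit path of metrics.

For the equilateral metric we go further. Each vertex $v$ of the barycentric subdivision determines a Belyi map $f_v$, with derivative $C_v\prod(z-z_i)^{n_i}$, say. We prove that
\[
\eta(L)\equiv\frac1{6\pi}\sum_v\Big(2\arg C_v+\sum_i n_i\varphi_i\Big)\pmod{\tfrac16\Z},
\]
where $\varphi_i$ is the direction of an edge of the link at $z_i$. In particular, $\exp(\pi i\eta(L))$ is an algebraic number.

Several ingredients have appeared in other settings. The use of singular frames to compute $\eta$--invariants of smooth $3$--manifolds is due to Yoshida \cite{Yoshida} and to Meyerhoff and Ruberman \cite{MR}. The factor $1-\beta_e^2$ occurs in the signature formula of Atiyah and LeBrun \cite{AL} for cone singularities without vertices. The form $\sum c_i\,dz_i$ is familiar from the Liouville action \cite{TZ}. Products of local coefficients of a rational map occur in the tau function of Kokotov and Korotkin \cite{KK}, and their moduli enter formulas for determinants of Laplacians, as in \cite{Kalvin}. The main new point is the treatment of the vertices. A symmetry of the curl operator shows that they can be smoothed without changing $\eta$, provided that the conformal structure of each link is kept.

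The paper is arranged as follows. Section~\ref{prelim} fixes notation and collects what we need about smooth metrics. In Section~\ref{smoothing} we define the smoothings, and in Section~\ref{spectrum} we show that they preserve $\eta$. The two formulas above are proved in Sections~\ref{schlafli} and~\ref{equilateral}. The appendix contains the functional analysis of rough metrics and a check on normalisations.

\begin{remark*}
Sign conventions for $\eta$ differ. We choose the sign for which the theorem of Atiyah, Patodi and Singer reads $\sign W=\frac13\int_Wp_1-\eta(\partial W)$, with boundaries oriented by the outward normal first. Our method is special to dimension three and says nothing about $L_k$ for $k>1$.
\end{remark*}

\section{Preliminaries}\label{prelim}

Throughout, $L$ is a closed oriented triangulated $3$--manifold. A dot denotes the derivative with respect to the parameter of a family.

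\subsection{Polyhedral metrics}
A \emph{polyhedral metric} $g$ of curvature $K$ on $L$ identifies each tetrahedron with a geodesic simplex in the space form of curvature $K$, compatibly along faces. Let $\sn$ be the solution of $\sn''+K\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. Near a vertex $v$,
\begin{equation}\label{vertex}
g=dr^2+\sn(r)^2h_v,
\end{equation}
where $h_v$ is a spherical cone metric on the link $\Sigma_v\cong S^2$. We orient $\Sigma_v$ as the boundary of a ball around $v$. Near the interior of an edge $e$,
\begin{equation}\label{edge}
g=g_P+\beta_e^2R^2d\theta^2,\qquad \theta\in\R/2\pi\Z .
\end{equation}
Here $g_P$ is the metric of a totally geodesic half-plane bounded by $e$, and $R$ is $\sn$ of the distance to $e$. For each edge we fix a \emph{reference triangle} containing it, on which $\theta=0$.

Let $D=\pm{*d}$ act on the $L^2$ one-forms on the complement of the $1$--skeleton whose differential is in $L^2$. This operator is self-adjoint and its nonzero spectrum is discrete (see the appendix). For $\operatorname{Re}s>3$ put
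\[
\eta_g(s)=\sum_{\lambda\neq0}\sign(\lambda)|\lambda|^{-s}.
\]
Cheeger's invariant $\eta(g)$ is the value at $s=0$ of the meromorphic continuation. Its existence will also follow from Theorem~\ref{same}.

\subsection{Smooth metrics}
For a smooth metric, let $\cs(g)\in\R/\Z$ be the Chern--Simons invariant of $p_1$. It is the integral of $-\frac1{8\pi^2}\tr(A\,dA+\frac23A^3)$, where $A$ is the Levi-Civita connection in a global frame.

\begin{thm}[\cite{APS,ChernSimons}]\label{aps}
Let $g$ be smooth. Then $\eta_g(s)$ is meromorphic and regular at $0$. The number $\eta(g)$ is a conformal invariant, depends smoothly on $g$, and satisfies $3\eta(g)\equiv\cs(g)$ modulo $\Z$. In a family,
\[
\dot\eta=\int\langle\Cot,\dot g\rangle,
\]
where $\Cot$ is a constant multiple of the Cotton tensor density. It is locally determined by $g$, vanishes where $g$ has constant curvature, and changes sign with the orientation.
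\end{thm}

Let $X$ be a unit vector field and regard $\xi=X^\perp$ as a Hermitian line bundle, with the induced connection. For a unit section $Y$ of $\xi$ write $\nabla^\xi Y=i\alpha\,Y$, and put
\[
a=-\frac{\alpha}{2\pi},\qquad \kappa_X=\frac1{4\pi^2}\langle\nabla X\wedge d^\xi\nabla X\rangle .
\]
Then $da$ is the Euler form of $\xi$, and the Chern--Simons form in the frame $(Y,iY,X)$ is $\kappa_X+a\wedge da$.

We allow $Y$ to have vortices along a piecewise smooth integral $1$--cycle $\Lambda$. Each arc is counted with the index of $Y$ around it, and $a$ is assumed integrable. If the holonomy of $\xi$ along $\Lambda$ is $\exp(2\pi i\chi(\Lambda))$, then
\begin{equation}\label{csformula}
\cs(g)\equiv\int(\kappa_X+a\wedge da)+\chi(\Lambda)\pmod\Z .
\end{equation}
Here $da$ always means the smooth Euler form. The last two terms are the usual expression for the square of the differential character of $\xi$ \cite{CheegerSimons}. Their sum is independent of $Y$, because the level surfaces of the ratio of two sections bound the difference of their vortex cycles. Note that each term is unchanged when the orientation of $\xi$ is reversed.

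\subsection{The conformal structure of a link}
Choose a conformal coordinate $z$ identifying $\Sigma_v$ with the Riemann sphere, such that the points $z_i$ corresponding to the edges at $v$ are finite. Near $z_i$ there is a holomorphic coordinate $w_i$ in which
\[
h_v=\frac{4\beta_i^2|w_i|^{2\beta_i-2}|dw_i|^2}{(1+|w_i|^{2\beta_i})^2}
\]
and in which the reference triangle lies along the positive real axis. Let
\[
\varphi_i=\arg\frac{dz}{dw_i}(0)
\]
be the direction of that triangle in the $z$--plane. The \emph{twist} $\tau_e$ of an edge is the sum of the angles $\varphi_i$ at its two ends. It is independent of the reference triangle, since the two links orient the normal plane of $e$ oppositely.

The developing map of $h_v$ is locally $w_i^{\beta_i}$ up to a M\"obius transformation. Its Schwarzian derivative therefore has the form
\begin{equation}\label{schwarzian}
S(z)=\sum_i\Big(\frac{1-\beta_i^2}{2(z-z_i)^2}+\frac{c_i}{z-z_i}\Big),
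\end{equation}
and is $O(z^{-4})$ at infinity. The $c_i$ are the \emph{accessory parameters}. If $h_v=e^{2u}|dz|^2$, then $S=2(u_{zz}-u_z^2)$.

\section{Conformal smoothings}\label{smoothing}

We call a metric of the form
\begin{equation}\label{shell}
dr^2+e^{2u(r,z)}|dz|^2,\qquad z=x+iy,
\end{equation}
a \emph{shell metric}, and orient it by $dr\wedge dx\wedge dy$. In this section we compute part of its Cotton tensor, and then use such metrics to smooth the vertices.

\subsection{The Cotton tensor of a shell}
Take $X=\partial_r$. For any metric $dr^2+h_r$, let $W$ be the shape operator of the level surfaces. The form $\nabla X$ is given by $W$ and has no $dr$--component, while the $dr$--component of $d^\xi\nabla X$ is given by $\nabla_rW+W^2$. Hence $\kappa_X$ is proportional to the commutator $[W,\nabla_rW]$. For a shell metric $W$ is scalar. So $\kappa_X$ vanishes, and so does its first variation among the metrics $dr^2+h_r$.

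Next let $Y$ be the direction of $q(z)\partial_z$, with $q$ meromorphic, and put $U=u+\log|q|$. Then $\alpha=U_x\,dy-U_y\,dx$, and
\begin{equation}\label{static}
\alpha\wedge d\alpha=-dr\wedge dU\wedge du_r .
\end{equation}

\begin{lemma}\label{cotton}
Put $T=2(u_{zz}-u_z^2)$. For the family
\[
dr^2+e^{2(u+\sigma\dot u)}|dz+\sigma\mu\,d\bar z|^2
\]
we have, at $\sigma=0$,
\[
\langle\Cot,\dot g\rangle=\frac1{3\pi^2}\Imag(\mu\,\partial_rT)\,dr\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Both sides are pointwise linear in $(\dot u,\mu)$, so it suffices to compare their integrals for compactly supported variations. By the above, $12\pi^2\dot\eta$ is then the variation of $\int\alpha\wedge d\alpha$. Equation \eqref{static} with $q=1$ shows that $\dot u$ contributes nothing.

For $\vartheta=e^u(dz+\sigma\mu\,d\bar z)$, the form $\alpha$ is determined by
\[
d\vartheta+i\alpha\wedge\vartheta=dr\wedge(b_1\vartheta+b_2\bar\vartheta),\qquad b_1\text{ real}.
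\]
Solving to first order in $\sigma$ gives
\[
i\alpha=u_z\,dz-u_{\bar z}\,d\bar z,\qquad i\dot\alpha=m\,d\bar z-\bar m\,dz,\qquad m=\mu_z+2u_z\mu .
\]
Thus $\dot\alpha\wedge d\alpha=-4\Imag(m\,u_{rz})\,dr\,dx\,dy$. Integrating by parts,
\[
12\pi^2\dot\eta=2\int\dot\alpha\wedge d\alpha=8\Imag\int\mu\,(u_{rzz}-2u_zu_{rz})=4\Imag\int\mu\,\partial_rT.\qedhere
\]
\end{proof}

\subsection{The construction}
Let $g$ be polyhedral. Choose $r_0$ so small that the balls $r\le4r_0$ around the vertices are disjoint and satisfy \eqref{vertex}. Near each edge $e$ choose a smooth positive function $p$, independent of $\theta$, which equals $\sn(r)$ in these balls. Let $U_e(\delta)$ be the neighbourhood $R<\delta p$ of the open edge. It is a thin tube, conical at both ends. Fix $\delta$ so that the tubes $U_e(3\delta)$ are disjoint and satisfy \eqref{edge}. The group $O(2)$ acts on each of them through $\theta$.

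Choose a smooth positive function $b_e$ which is $1$ on $[0,\frac12]$ and $\beta_e$ on $[1,\infty)$. For $0<\epsilon\le\delta$, let $g_\epsilon$ be obtained by replacing $\beta_e$ in \eqref{edge} by $b_e(R/\epsilon p)$. The metrics $g_\epsilon$ are smooth away from the vertices. They lie within a fixed factor of $g$ and tend to $g$ almost everywhere as $\epsilon\to0$.

Near $v$, the quotient $R/\sn(r)$ is the sine of the angle from the edge. So $g_\epsilon=dr^2+\sn(r)^2h_\epsilon$ there, with $h_\epsilon$ smooth. This metric differs from $h_v$ only in small discs, where both are rotationally symmetric. Hence $(\Sigma_v,h_\epsilon)$ is conformal to $(\Sigma_v,h_v)$ by a map which is radial in the discs and the identity elsewhere. We use this map to regard $z$ and the $w_i$ as conformal coordinates for $h_\epsilon$.

\begin{defn}
A \emph{conformal smoothing} $\tilde g$ of $g$ is obtained from $g_\delta$ by replacing it, near each vertex, with
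\[
dr^2+\sn(r)^2e^{2\psi(r,z)}h_\delta .
\]
Here $\psi$ is any smooth function such that $\psi=0$ for $r\ge3r_0$, and such that $e^{2\psi}h_\delta$ is the round metric $4|dz|^2/(1+|z|^2)^2$ for $r\le2r_0$.
\end{defn}

The ball $r\le2r_0$ now has constant curvature, so $\tilde g$ is a smooth metric. We call the region $2r_0\le r\le3r_0$ the \emph{shell} at $v$.

\section{Relation with Cheeger's invariant}\label{spectrum}

This section is devoted to the following result.

\begin{thm}\label{same}
For a polyhedral metric $g$, the function $\eta_g(s)$ is meromorphic for $\operatorname{Re}s>-1$ and regular at $0$. Moreover $\eta(g)=\eta(\tilde g)$ for every conformal smoothing $\tilde g$.
\end{thm}

We localise by finite propagation speed, following \cite{CGT}. Fix an even Schwartz function $k$ with Fourier transform supported in $[-1,1]$ and with $\int_0^\infty k=1$. Put $F(x)=xk(x)$ and
\[
N_t(g)=\sum_{\lambda\ne0}\sign(\lambda)\int_{t|\lambda|}^\infty k(x)\,dx .
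\]
The function $M(s)=\int_0^\infty k(x)x^s\,dx$ is holomorphic for $\operatorname{Re}s>-1$, and $M(0)=1$. For $\operatorname{Re}s>3$,
\begin{equation}\label{mellin}
M(s)\,\eta_g(s)=s\int_0^\infty N_t(g)\,t^{s-1}dt .
\end{equation}

Call a measurable metric \emph{rough} if it lies within a constant factor of a smooth one. All metrics in Section~\ref{smoothing} are rough. For a family of rough metrics which is $C^1$ with values in $L^\infty$, the appendix gives
\begin{equation}\label{variation}
\dot N_t=-\Tr\big(B\,F(tD)\big),\qquad B=\dot g-\tfrac12\tr\dot g,
\end{equation}
where $B$ is regarded as an endomorphism of the cotangent bundle. This trace depends only on $B$ and on the oriented metric within distance $t$ of the support of $B$.

\subsection{Two symmetries}

\begin{lemma}\label{mirror}
If the $t$--neighbourhood of the support of $\dot g$ has an orientation reversing isometry preserving $\dot g$, then $\Tr(BF(tD))=0$.
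\end{lemma}

\begin{proof}
The isometry commutes with $B$ and anticommutes with $D$, and $F$ is odd.
\end{proof}

A link need not have any symmetry. The next lemma supplies a substitute, which is the splitting into transverse electric and transverse magnetic modes.

\begin{lemma}\label{tetm}
Suppose that on the ball $r\le r_2$ around a vertex a rough metric has the form $dr^2+h_r$, where the $h_r$ are smooth metrics on $S^2$ in one conformal class. Suppose that $\dot g$ is a function times $h_r$ and is supported in $r\le r_1$. Then $\Tr(BF(tD))=0$ for $t<r_2-r_1$.
\end{lemma}

\begin{proof}
By locality we may replace $L$ by a suspension of $S^2$ on which the metric has the stated form everywhere. Let $d'$ and $*'$ be the differential and the star operator of the level spheres. Since $H^1(S^2)=0$, each one-form is an orthogonal sum
\[
(q\,dr+d'p)+*'d'\phi .
\]
Let $\gamma$ be the unitary involution which changes the sign of the last term. On one-forms $*'$ is independent of $r$, so
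\[
*d(q\,dr+d'p)=*'d'(p_r-q),\qquad *d(*'d'\phi)=({*'}d'{*'}d'\phi)\,dr-d'\phi_r .
\]
These identities hold for distributions away from the two suspension points. Hence $\gamma$ preserves the domain of $D$ and anticommutes with $D$.

If $\dot g=2\psi h_r$, then $B$ is multiplication by $-2\psi$ on the $dr$--component and is zero on the other components. So $B$ commutes with $\gamma$, and conjugation by $\gamma$ changes the sign of the trace.
\end{proof}

\subsection{Removing the singularities}

\begin{proof}[Proof of Theorem~\ref{same}]
We claim that for some $t_0>0$,
\begin{equation}\label{claim}
N_t(g)=N_t(g_\delta)=N_t(\tilde g)\qquad\text{for }t<t_0 .
\end{equation}
For the second equality, replace $\psi$ by $\sigma\psi$, $0\le\sigma\le1$, in the definition of $\tilde g$. Then apply \eqref{variation} and Lemma~\ref{tetm}.

For the first equality, consider the family $g_\epsilon$ with $\epsilon>0$. The conformal identifications of the $h_\epsilon$ form a smooth isotopy of $\Sigma_v$, which is radial in the discs. Extend its generating vector field independently of $r$, and cut it off by a function of $r$ between $3r_0$ and $4r_0$. Pulling back by the resulting bi-Lipschitz isotopy does not change $N_t$. Afterwards $\dot g$ is $O(2)$--invariant, is supported in the tubes $U_e(2\delta)$, and is a function times $h_\epsilon$ for $r\le3r_0$.

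Split $\dot g$ by a function of $r$ into parts supported in $r\le2r_0$ and in $r\ge r_0$. Lemma~\ref{tetm} applies to the former. Lemma~\ref{mirror} applies to the latter, one tube at a time. Since the metrics are uniformly equivalent, one $t_0$ serves for all $\epsilon$. Thus $N_t(g_\epsilon)$ is independent of $\epsilon$ for $t<t_0$. By the appendix it tends to $N_t(g)$ as $\epsilon\to0$. This proves \eqref{claim}.

By \eqref{mellin} we now have
\[
M(s)\big(\eta_g(s)-\eta_{\tilde g}(s)\big)=s\int_{t_0}^\infty\big(N_t(g)-N_t(\tilde g)\big)t^{s-1}dt .
\]
The integral is entire in $s$, since $N_t$ decreases rapidly. The theorem follows from Theorem~\ref{aps} and $M(0)=1$.
\end{proof}

\section{A formula of Schl\"afli type}\label{schlafli}

Consider polyhedral metrics on $L$ whose curvature and edge lengths depend smoothly on a parameter $\sigma$. Applying \cite{AB} to the smooth metrics $h_\delta$, we may choose the coordinates $z$ to depend smoothly on $\sigma$.

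\begin{thm}\label{main1}
The invariant $\eta$ is a smooth function of $\sigma$, and
\[
d\eta=-\frac1{3\pi}\sum_v\sum_i\Imag(c_i\,dz_i)-\frac1{6\pi}\sum_e(1-\beta_e^2)\,d\tau_e .
\]
\end{thm}

\begin{proof}
Locally in $\sigma$, the construction of Section~\ref{smoothing} yields a smooth fibre bundle with smooth metrics $\tilde g$ on the fibres. By Theorems~\ref{same} and~\ref{aps}, $\dot\eta=\int\langle\Cot,\dot{\tilde g}\rangle$, where the derivative is taken along any lift of $\partial_\sigma$.

We choose the lift to commute with $O(2)$ on the parts of the tubes $U_e(2\delta)$ with $r\ge2r_0$. On each shell we require that it preserves $r$, is independent of $r$, and preserves the coordinates $w_i$ in the discs cut out by these tubes. The requirements agree where they overlap.

Outside the shells and tubes the curvature is constant, so $\Cot=0$. On the part of a tube between two shells, a reflection preserves $\tilde g$ and $\dot{\tilde g}$, so this part contributes nothing.

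On a shell, let $V$ be the derivative of $z$ along the lift. Then $V\partial_z$ is a smooth vector field on the sphere, holomorphic in the discs, and
\[
V(z_i)=\dot z_i,\qquad \Imag V'(z_i)=\dot\varphi_i .
\]
The variation is as in Lemma~\ref{cotton}, with $\mu=V_{\bar z}$. This is independent of $r$ and vanishes in the discs. At $r=2r_0$ the level sphere is round, so $T=0$. At $r=3r_0$ we have $T=S$ outside the discs. By Stokes' theorem the shell therefore contributes
\[
\frac1{3\pi^2}\Imag\int V_{\bar z}\,S\,dx\,dy=-\frac1{3\pi}\Imag\sum_i\Res_{z_i}(VS).
\]
By \eqref{schwarzian} the residue at $z_i$ is $c_iV(z_i)+\frac12(1-\beta_i^2)V'(z_i)$. Summing over the vertices gives the formula.
\end{proof}

\begin{cor}\label{exact}
If $L$ is a $3$--sphere and $K\ge0$, then $\eta(g)$ is the integral of the form in Theorem~\ref{main1} along a path of polyhedral metrics starting at the boundary of the regular $4$--simplex.
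\end{cor}

\begin{proof}
Keeping the chordal lengths of the edges fixed, decrease $K$ to $0$. Choose a common linear subdivision of $L$ and $\partial\Delta^4$. It carries two polyhedral metrics of curvature $0$, which are joined by linear interpolation of the squared edge lengths. Subdividing does not change the metric, and $\eta(\partial\Delta^4)=0$ because of its mirror symmetry.
\end{proof}

\section{The equilateral metric}\label{equilateral}

Let $L'$ be the barycentric subdivision of $L$. Its vertices have types $0,1,2,3$, and we call its tetrahedra \emph{chambers}. Triangulate the equator of the round sphere $S^3$ as the boundary of a tetrahedron with vertices $0,1,2,3$. Send each chamber to the northern or southern hemisphere, preserving types and orientation. This defines a branched covering $\varpi\colon L\to S^3$.

For a vertex $v$ of $L'$, the induced map of links is a covering $f_v\colon\Sigma_v\to\mathbb P^1$ with three branch values, which we place at $0,1,\infty$. Give $\Sigma_v$ the complex structure for which $f_v$ is holomorphic. This is the \emph{Belyi map} of $v$. The edges of $L'$ at $v$ correspond to the points $z_i$ of $f_v^{-1}\{0,1,\infty\}$, which we take to be finite, and
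\[
f_v'(z)=C_v\prod_i(z-z_i)^{n_i},\qquad \sum_in_i=-2 .
\]
If $m_i$ is the local degree, then $n_i=m_i-1$, except at the poles, where $n_i=-m_i-1$. With reference triangles chosen in $L'$, define
\[
\Phi_v=2\arg C_v+\sum_in_i\varphi_i\ \in\R/\pi\Z .
\]
We check in the appendix that $\Phi_v$ depends neither on $z$ nor on the order of the branch values.

\begin{thm}\label{main2}
Let $g$ be a polyhedral metric on $L$ with all edges of equal length. Then $\eta(g)$ is independent of this length and of the curvature, and
\[
\eta(g)\equiv\frac1{6\pi}\sum_{v\in L'}\Phi_v\pmod{\tfrac16\Z}.
\]
\end{thm}

The links in Cheeger's combinatorial formula are the case of curvature $1$ and edge length $\pi/3$.

\subsection{Reduction to a branched covering}

\begin{lemma}\label{reduce}
The invariant $\eta(g)$ equals that of the pull-back under $\varpi$ of the round metric.
\end{lemma}

\begin{proof}
For $g$, all chambers are copies of one geodesic tetrahedron $\Delta$, with matching types. Any other $\Delta$, of any curvature, also gives a polyhedral metric. Deform $\Delta$ to a small tetrahedron in $S^3$ and subdivide it from an interior point $o$. Then push its vertices radially to distance $\pi/2$ from $o$. The four pieces remain nondegenerate, and $\Delta$ becomes a hemisphere.

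Throughout the deformation, the link of a vertex of $L'$ consists of copies of one conformal triangle, and adjacent copies are mirror images. By the reflection principle its conformal structure is the one defined by $f_v$. So the $z_i$ and $\varphi_i$ belonging to edges of $L'$ are constant. The new edges are nonsingular, so they have $\beta=1$ and $c_i=0$. By Theorem~\ref{main1}, $d\eta=0$.
\end{proof}

From now on $L$ carries a conformal smoothing of the pulled back metric. We compute its Chern--Simons invariant from \eqref{csformula}, by comparison with $S^3$.

\subsection{The vector fields}
Let $G\subset S^3$ be the $1$--skeleton of the equatorial tetrahedron, with a new vertex $4$ inserted in the edge $02$ and a new vertex $5$ in the edge $13$. Call $0,2,5$ \emph{sources} and $1,3,4$ \emph{sinks}. Every edge of $G$ then joins a source to a sink. We take the shells and tubes in $L$ to be the preimages of shells and tubes around $G$; no smoothing is needed elsewhere. Both halves of a divided edge keep its reference triangle.

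Define a unit field $X$ on the complement of the six vertices as follows. It is $\partial_r$ near the sources and $-\partial_r$ near the sinks. On the tubes it is $O(2)$--invariant and points along the axis from source to sink. The indices add up to $3-3=0$, so $X$ extends over the rest of $S^3$. It lifts to a unit field on the complement of the corresponding vertices of $L$.

The edges $04$, $51$ and $23$ meet each vertex of $G$ exactly once. On the link of each vertex choose a M\"obius coordinate $w$ which is real on the equator, equals $\infty$ at this edge, and equals $0$ or $1$ at the other edges. On the shell let $Y$ be the direction of $\partial_w$.

At the two ends of a tube, $Y$ then has the same index, $0$ or $2$, and is invariant under reflection in the equator. Two such fields are homotopic through invariant fields, up to sign. So we can extend $Y$ over the tube as $e^{i\omega}Y_0$, where $Y_0$ is invariant and has no vortex off the axis. The function $\omega$ is independent of $\theta$ and runs from $0$ to $0$ or $\pi$ along the tube. Extend $Y$ over the rest of $S^3$ with vortices along closed curves.

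Now lift $Y$ to $L$ outside the balls $r<3r_0$. In a tube we do this by lifting its angle with $\partial_\theta$, after a radial reparametrisation which matches the conformal identifications at the ends. On the sphere $r=3r_0$ the lift is the direction of $f_v'(z)^{-1}\partial_z$.

It remains to choose $Y$ and the smoothing on each shell. Let $h^\flat$ be a smooth conformal metric on the $z$--sphere which is invariant under rotation about $0$ and equals $|dz|^2$ on a disc about $0$ containing all $z_i$. Let $Y$ be the direction of $q\,\partial_z$. Going inwards, we divide the shell into four layers:
\begin{enumerate}
\item $q=1/f_v'$, and $e^{2\psi}h_\delta$ changes from $h_\delta$ to $h^\flat$.
\item The metric stays $h^\flat$, and $q=C_v^{-1}\prod(z-\nu z_i)^{-n_i}$, where $\nu(r)$ decreases from $1$ to $0$.
\item The metric stays $h^\flat$, and $q=e^{i\omega}z^2$, where $\omega(r)$ goes from $-\arg C_v$ to $0$.
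\item $q=z^2$, and the metric changes from $h^\flat$ to the round one.
\end{enumerate}

\begin{lemma}\label{layers}
The integral of $\kappa_X+a\wedge da$ over the shell at $v$ is $2\arg C_v/2\pi$.
\end{lemma}

\begin{proof}
We know that $\kappa_X=0$, and we may orient $\xi$ by $z$. The first and last layers contribute nothing, by \eqref{static} and Stokes' theorem on each level sphere. Indeed $u_r$ is smooth and $U$ has only logarithmic singularities.

In the other two layers $da$ is the Euler form of $h^\flat$, so
\[
a\wedge da=-\frac1{2\pi}\,\partial_r(\arg q)\,dr\wedge da .
\]
The form $da$ is rotation invariant, vanishes on the disc, and has integral $2$. In the second layer $\partial_r\arg q$ has mean zero on every circle about $0$ outside the disc. In the third layer $\arg q$ changes by $-\arg C_v$ as $r$ increases. This gives the result.
\end{proof}

\subsection{Evaluation}

\begin{proof}[Proof of Theorem~\ref{main2}]
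The independence follows from Lemma~\ref{reduce}. For the congruence we first remove the singular points of $X$. After a conformal change, each inner ball contains a round cylinder, on which we centre the coordinate $r$. Take two copies of $L$, identify corresponding cylinders by the orientation preserving isometry $(r,z)\mapsto(-r,\bar z)$, and reconnect them crosswise. The result consists of conformally round $3$--spheres and a manifold $\widehat L$, made of two copies of $L$ with balls removed.

Since $\pi_2SO(3)=0$, global frames on the two copies can be chosen to agree on the cylinders. Hence
\[
\cs(\widehat L)\equiv2\cs(L)\equiv6\eta(g)\pmod\Z .
\]
The fields $X$ on one copy and $-X$ on the other fit together on $\widehat L$. So do the two copies of $Y$, continued inwards as the direction of $z^2\partial_z$. The two copies contribute equally to \eqref{csformula}, and the regions inside the shells contribute nothing. We compute the contribution of one copy.

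Consider the part of $\Lambda$ in the shells and tubes. In a shell the direction $\partial_x$ is parallel along $\Lambda$, because $\Lambda$ is radial except where it moves in the flat disc. This direction is also preserved by the gluing. An edge $e$ over $G$ has the same exponent $n_e$ at both ends. Directed from source to sink, it occurs in $\Lambda$ with multiplicity $-n_e$. The direction of the reference triangle is parallel along $e$, and the orientation of $\xi$ agrees with that of the link at the source but not at the sink. So parallel transport takes $\partial_x$ at the source to $e^{-i\tau_e}\partial_x$ at the sink. This part of $\Lambda$ therefore contributes $\sum_en_e\tau_e/2\pi$. Together with Lemma~\ref{layers} this gives
\begin{equation}\label{total}
6\eta(g)\equiv2E(L)+\frac1\pi\sum_v\Phi_v\pmod\Z .
\end{equation}
Here $v$ runs over the preimages of the vertices of $G$. The term $E(L)$ consists of the integral outside the balls $r<3r_0$ and the holonomy of the remaining closed vortices.

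We claim that $E(L)\equiv\deg(\varpi)E(S^3)$ modulo $\frac12\Z$. Away from the tubes, $\varpi$ is a Riemannian covering preserving $X$ and $Y$, so the contributions there correspond. On a tube, reflection in the reference triangle shows that the integral for $Y_0$ vanishes. What remains is $-\frac1{2\pi}\int d\omega\wedge da$. The flux of $da$ through a cross-section equals the integral of $a$ over its boundary plus the index of $Y$. So if the tube covers its image $m$ times, the flux is $m$ times the flux below plus a fixed integer. As $\omega$ changes by $0$ or $\pi$, the claim follows.

Equation \eqref{total} also holds for the identity map of $S^3$. There $\eta=0$, and $\Phi_v=0$ since $z$ can be chosen real on the equator. Hence $2E(S^3)\in\Z$, and so $2E(L)\in\Z$.

Finally, the link of a vertex over $4$ or $5$ has a reflection fixing the reference triangle. If this reflection is $z\mapsto\bar z$, then $C_v$ is real and $\varphi_i\in\pi\Z$, so $\Phi_v=0$. The other vertices in \eqref{total} are those of $L'$.
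\end{proof}

\begin{cor}
For an equilateral metric, $\exp(\pi i\eta(g))$ is algebraic. If both halves of every edge of $L$ have their reference triangles in the same triangle of $L$, then
\[
\eta(g)\equiv\frac1{6\pi}\sum_{v\in L}\Phi_v\pmod{\tfrac1{72}\Z},
\]
where the sum is over the original vertices only.
\end{cor}

\begin{proof}
A Belyi map is defined over $\overline\Q$ in a suitable coordinate \cite{LZ}. Since $f_v$ is real along the edges of the link, $m_i\varphi_i$ is, up to sign and modulo $\pi$, the argument of an algebraic local coefficient of $f_v$. This proves the first statement.

The link of a vertex of type $1$, $2$ or $3$ has a reflection preserving types, which changes the sign of $\Phi_v$ and may move the reference directions. Moving the direction at $z_i$ changes $\Phi_v$ by a multiple of $\pi/m_i$. All $m_i$ are $2$ or $3$, except at the two halves of an edge of $L$. There we can choose the reflection to fix the reference directions. Hence $2\Phi_v\in\frac\pi6\Z$ for these vertices.
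\end{proof}

\section*{Appendix}

We supply the two verifications postponed above.

\subsection*{Rough metrics}
The facts below are standard in the analysis of Lipschitz manifolds; compare \cite{Teleman}. Let $g$ be within a constant factor of a smooth metric $g_0$. The space of one-forms $\alpha\in L^2$ with $d\alpha\in L^2$ is the same for both metrics. It is also unchanged if $d\alpha$ is only computed off the $1$--skeleton. Indeed, that set has codimension two, and so admits cut-off functions with arbitrarily small gradient in $L^2$. Since smooth forms are dense in the graph norm, the same cut-offs show that the minimal and maximal domains agree. Thus no boundary conditions are involved, and $D$ is the operator used in \cite{Cheeger}.

If $\langle\cdot,\cdot\rangle_g=\langle P\,\cdot,\cdot\rangle_{g_0}$, then $D_g=P^{-1}D_{g_0}$, so $D_g$ is self-adjoint. Its commutator with a Lipschitz function $\phi$ has norm at most $\|d\phi\|_\infty$. The usual energy estimate then shows that $e^{itD}$ propagates with speed at most one and is locally determined. This gives the locality of $F(tD)$.

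Let $H$ be the space of exact $L^2$ two-forms. The numbers $1/\lambda$ are the eigenvalues of the quadratic form
\[
d\alpha\longmapsto\pm\int\alpha\wedge d\alpha
\]
on $H$, relative to the norm of $g$. This form does not depend on the metric. Let $Q$ and $P_g$ be the operators on $H$ representing it and the norm of $g$, with respect to $g_0$. Then $Q$ is compact, and the $1/\lambda$ are the eigenvalues of $P_g^{-1/2}QP_g^{-1/2}$. The minimax principle and Weyl's law give $|\lambda_j|\ge cj^{1/3}$, uniformly for uniformly equivalent metrics.

If such metrics converge almost everywhere, the operators $P_g^{-1/2}$ converge strongly. As $Q$ is compact, $P_g^{-1/2}QP_g^{-1/2}$ converges in norm. So the eigenvalues converge, and hence so does $N_t$.

Lastly, $N_t$ is the trace of a smooth function of this operator which vanishes to infinite order at $0$. It can therefore be differentiated by first order perturbation theory. The derivative of $\|d\alpha\|_g^2$ is $\langle B\,{*d\alpha},{*d\alpha}\rangle$, so $\dot\lambda/\lambda=\langle B\alpha,\alpha\rangle$ for a unit eigenform, with the usual trace over a multiple eigenspace. This gives \eqref{variation}.

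\subsection*{The angle $\Phi_v$}
We drop the index $v$ and calculate modulo $\pi$. The substitution $z\mapsto\rho z+\rho'$ adds $\arg\rho$ to each $\varphi_i$ and to $\arg C$. Since $\sum n_i=-2$, it preserves $\Phi$. If no $z_i$ is zero, the substitution $z\mapsto1/z$ subtracts $2\arg z_i$ from $\varphi_i$ and adds $\sum n_i\arg z_i$ to $\arg C$. So it also preserves $\Phi$.

The branch values are permuted by $f\mapsto1-f$, which clearly preserves $\Phi$, and by $f\mapsto1/f$. Write $f=A\prod(z-z_i)^{o_i}$, where $i$ now runs over the $N$ distinct zeros and poles, so that $\sum o_i=0$. Passing to $1/f$ changes $\Phi$ by
\[
-4\arg A-2\sum o_i\varphi_i .
\]
Put $\Theta=\sum_{i\ne j}o_i\arg(z_i-z_j)$. Because $f$ is real along the reference directions,
\[
\sum o_i\varphi_i\equiv-N\arg A-\Theta .
\]
On the other hand, with $y$ running over $f^{-1}(1)$,
\[
\frac{f'}f=\frac CA\,\frac{\prod_y(z-y)^{n_y}}{\prod_i(z-z_i)},\qquad \sum_yn_y=N-2 .
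\]
The residue at $z_i$ is the real number $o_i$. Multiply its argument by $o_i$, sum over $i$, and use $f(y)=1$. This gives $\Theta\equiv-(N-2)\arg A$. Hence $\sum o_i\varphi_i\equiv-2\arg A$, and $\Phi$ is unchanged.

\end{document}
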